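\documentclass[11pt,reqno]{amsart}
\usepackage[text={155mm,245mm},centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\ldb{\mathopen{\{\!\!\{}}
\def\rdb{\mathclose{\}\!\!\}}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\HC}{\mathrm{HC}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\RHom}{\mathrm{RHom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Der}{\mathrm{Der}}
\newcommand{\perf}{\mathrm{perf}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\allowdisplaybreaks

\title[Derived Poisson brackets beyond the Koszul case]{The derived non-commutative Poisson bracket\\ beyond the Koszul case}
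\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chen, Eshmatov, Eshmatov and Yang obtained a derived non-commutative Poisson structure on every $N$-Koszul Calabi-Yau algebra from a strict double Poisson bracket on a cobar construction. We construct such a bracket for every algebra that is an open part of a proper Calabi-Yau category. This covers their algebras and all localizations of them, the chains on the based loop space of any closed oriented triangulated manifold, and smooth affine open subsets of compact Calabi-Yau schemes. Some of these algebras have no superpotential. We also show that the bracket does not exist for all Calabi-Yau algebras: an affine Calabi-Yau curve has a non-degenerate one if and only if its genus is at most one.
\end{abstract}

\subjclass[2020]{14A22; 16E40; 17B63}
\keywords{Non-commutative Poisson structure, Calabi-Yau algebra, cyclic homology}

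\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic zero. Following Ginzburg \cite{Gi}, a DG algebra $A$ is \emph{$d$-Calabi-Yau} if it is a perfect bimodule over itself and $\RHom_{A^e}(A,A\otimes A)\simeq A[-d]$. This paper asks which Calabi-Yau algebras have a strict Poisson structure on a cofibrant resolution. We begin by recalling what this means.

\subsection{Derived non-commutative Poisson structures}

Berest, Chen, Eshmatov and Ramadoss \cite{BCER}, extending a definition of Crawley-Boevey \cite{CB}, call a \emph{derived non-commutative Poisson structure} on $A$ a DG Lie bracket on $R_\natural=R/[R,R]$ whose adjoint action is induced by derivations of $R$. Here $R$ is a cofibrant resolution of $A$.

The main theorem of Chen, Eshmatov, Eshmatov and Yang \cite[Theorems 1.1 and 1.2]{CEEY} provides such a structure, of degree $2-d$, when $A$ is $N$-Koszul and $d$-Calabi-Yau. It makes $\HC_\bullet(A)$ a Lie algebra and the Connes exact sequence a sequence of Lie modules. Their proof gives more, namely a double Poisson bracket in the sense of Van den Bergh \cite{VdB1} on the cobar construction of the co-augmented Koszul dual coalgebra. That cobar construction is $R$ with one more generator $u$ satisfying $\partial u=u^2$. We call a structure of this kind a \emph{double Poisson resolution} (Definition \ref{def:dpr}).

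Later work extends this theorem in two ways.

\emph{Up to homotopy}, nothing beyond a Calabi-Yau structure is needed. The bracket on cyclic homology and its homotopy refinements are constructed in \cite{dTV,BR}. Yeung \cite{Ye}, Pridham \cite{Pr} and Kontsevich, Takeda and Vlassopoulos \cite{KTV} construct pre-Calabi-Yau structures, that is, double Poisson brackets with an infinite sequence of higher corrections. Removing the corrections is a rectification problem for a properad, and the methods that work for operads do not apply to it; see \cite{LV}.

\emph{Strict} brackets are known when $A$ has a model in Darboux form, given by a superpotential. This includes graded and complete Calabi-Yau algebras \cite{VdB2} and simply connected manifolds \cite{BRZ}; see also \cite{CE}. Massuyeau and Turaev \cite{MT} construct related brackets for manifolds with boundary. A superpotential makes the Calabi-Yau structure exact, and Davison \cite{Da} proved that the group algebra of a closed oriented hyperbolic manifold of dimension at least two has no exact Calabi-Yau structure. So Darboux models cannot reach these basic examples.

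\subsection{Calabi-Yau compactifications}

We replace the Koszul dual by a different finite-dimensional object. A \emph{Calabi-Yau compactification} of $A$ is a proper Calabi-Yau category $\Gamma$ that has $A$ as a localization and is smooth along $A$ (Definition \ref{def:cpt}). The model to keep in mind is a smooth affine open subset of a compact, possibly singular, Calabi-Yau variety.

\begin{theorem}\label{thm:main}
Let $A$ be a DG algebra with a Calabi-Yau compactification of dimension $d\ge1$. Then $A$ is $d$-Calabi-Yau, and the following hold.
\begin{enumerate}
\item $A$ has a non-degenerate double Poisson resolution of degree $2-d$. In particular it has a derived non-commutative Poisson structure of degree $2-d$.
\item This induces a graded Lie bracket of degree $2-d$ on $\HC_\bullet(A)$ and a Lie module structure on $\HH_\bullet(A)$. The maps $B,I,S$ of the Connes sequence are morphisms of Lie modules.
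\item There is a class $\omega\in\HH_d(A)$ for which $\Psi=\omega\cap-:\HH^\bullet(A)\to\HH_{d-\bullet}(A)$ is bijective and $\alpha\in\HC_\bullet(A)$ acts as the Lie derivative along $\pm\Psi^{-1}(B\alpha)$.
\end{enumerate}
\end{theorem}

The new content is (1). Parts (2) and (3) say that the strict structure induces the expected operations on homology. The next theorem shows that the hypothesis holds widely.

\begin{theorem}\label{thm:ex}
The following algebras have Calabi-Yau compactifications of dimension $d\geq1$.
\begin{enumerate}
\item $\Lambda/(t-1)$, where $\Lambda$ is a connected graded $(d+1)$-Calabi-Yau algebra and $t\in\Lambda_1$ is central.
\item $k[X]$, where $X$ is a smooth affine open subscheme of a projective Gorenstein scheme of pure dimension $d$ with trivial dualizing sheaf.
\item $\mathrm C_\bullet(\Omega M;k)$, where $M$ is a closed connected oriented triangulated $d$-manifold. In particular, $k[\pi_1M]$ if $M$ is aspherical.
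\item Every derived localization, at a set of perfect modules, of an algebra that has such a compactification.
\end{enumerate}
\end{theorem}

Taking $\Lambda=A[t]$ in (1) gives every connected graded Calabi-Yau algebra $A$, so Theorem \ref{thm:main} applies to all the algebras in the theorem of \cite{CEEY}. Part (1) also gives filtered algebras whose Rees algebra is Calabi-Yau, and (4) gives their Ore localizations. Part (2) applies whenever the inverse of a volume form on $X$ extends to a regular anticanonical section on a smooth projective completion. Part (3) includes Davison's examples. For those the centre of $k[\pi_1M]$ is $k$, so $\omega$ is a multiple of the fundamental class.

\subsection{An obstruction}

One would like to drop the hypothesis altogether. For double Poisson resolutions this is impossible. The coordinate ring of a smooth affine curve with trivial canonical bundle is $1$-Calabi-Yau, and such curves exist in every genus.

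\begin{theorem}\label{thm:curve}
Let $X$ be a smooth connected affine curve with trivial canonical bundle, and let $g$ be the genus of its smooth completion. Then $k[X]$ has a non-degenerate double Poisson resolution of degree $1$ if and only if $g\le1$.
\end{theorem}

Thus, for curves, the hypothesis of Theorem \ref{thm:main} is both necessary and sufficient. We do not know whether it is necessary in general. We also leave open whether curves of genus at least two have a bracket on $R_\natural$ alone, in the weaker sense of \cite{BCER}, that induces the operations in Theorem \ref{thm:main}(3).

\subsection{Methods and organization}

Our bracket is the transpose of the necklace bracket used in \cite{BCER,CEEY,CHSY}. Instead of contracting two letters, it inserts a Casimir element. The point is that this formula survives localization. Our compactifications are doubles along a boundary. Doubling is a case of the gluing of relative Calabi-Yau structures of Brav and Dyckerhoff \cite{BD}, and relative structures on constructible sheaves are studied in \cite{ST,KL,CL}. We give direct proofs of what we need. The obstruction combines the usual proof that coalgebras are locally finite with the residue theorem.

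Definitions are collected in \S\ref{sec:def}. The bracket is constructed in \S\ref{sec:cobar}, and Theorems \ref{thm:main}, \ref{thm:ex} and \ref{thm:curve} are proved in \S\ref{sec:main}, \S\ref{sec:ex} and \S\ref{sec:curve}.

\section{Double Poisson resolutions and Calabi-Yau categories}\label{sec:def}

Complexes are $\mathbb Z$-graded with differential of degree $-1$, and $\mathrm H^i=\mathrm H_{-i}$. A cofibrant resolution of $A$ is a cofibrant DG algebra with a quasi-isomorphism to $A$. As in \cite{BCER}, it may have generators of negative degree. Morphisms are composed from left to right, so $\Gamma(-,x)$ is a left module over a category $\Gamma$. Tensor products of modules over DG categories are derived. Permutations of tensor factors carry Koszul signs, and $\sigma$ is the flip.

\subsection{Double Poisson resolutions}

A \emph{double Poisson bracket of degree $n$} on a DG algebra $P$ is a map $\beta:P\otimes P\to P\otimes P$ of degree $n$, also written $\ldb a,a'\rdb=(-1)^{n|a|}\beta(a\otimes a')$, such that
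\begin{enumerate}
\item[(P1)] $\sigma\beta\sigma=-(-1)^n\beta$;
\item[(P2)] $\ldb a,-\rdb$ is a derivation for the outer bimodule structure of $P\otimes P$;
\item[(P3)] $\sum_{c}c\,(\beta\otimes1)(1\otimes\beta)\,c^{-1}=0$, where $c$ runs over the three cyclic permutations;
\item[(P4)] $\partial\beta=(-1)^n\beta\partial$.
\end{enumerate}
Multiplying the two outputs gives an operation $\{-,-\}$. It makes $P_\natural$ a DG Lie algebra acting on $P$ by derivations (\cite[\S2.4]{VdB1}; \cite[\S3]{CEEY}). If $P$ is free as a graded algebra, a bracket on generators satisfying (P1) extends uniquely by (P1) and (P2), and it suffices to check (P3) and (P4) on generators.

For a DG algebra $(R,\partial)$, let $\tilde R=R\langle u\rangle$, with $|u|=-1$ and differential
\[
u\mapsto u^2,\qquad a\mapsto\partial a+[u,a]\quad(a\in R).
\]

\begin{definition}\label{def:dpr}
A \emph{double Poisson resolution} of degree $n$ of $A$ is a cofibrant resolution $R$ together with a double Poisson bracket of degree $n$ on $\tilde R$, such that the bracket of any two elements of $R\cup\{u\}$ lies in $R\otimes R$.
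\end{definition}

In the Koszul case, $\tilde R$ is the cobar construction on which \cite[\S4]{CEEY} defines a bracket, and $u$ is the generator corresponding to the unit.

Let $\mathfrak h$ be the DG Lie algebra of derivations of $\tilde R$ that map $R\cup\{u\}$ into $R$. It is the cone of $\mathrm{ad}:R\to\Der(R)$. Hence $\mathrm H_i(\mathfrak h)=\HH^{1-i}(A)$, with the Gerstenhaber bracket.

\begin{proposition}\label{prop:derived}
A double Poisson resolution gives a derived non-commutative Poisson structure of the same degree, and a morphism of DG Lie algebras $R_\natural\to\mathfrak h$, $f\mapsto\{f,-\}$.
\end{proposition}

\begin{proof}
The subspace $R_\natural\subset\tilde R_\natural$ is a subcomplex, because $[u,a]$ is a commutator. It is closed under the bracket, and $\{f,-\}\in\mathfrak h$ for $f\in R_\natural$. The restriction $\mathfrak h\to\Der(R)$ preserves brackets, and it preserves differentials up to inner derivations. These take values in $[R,R]$. So the adjoint action factors through a DG Lie morphism to the quotient of $\Der(R)$ by the derivations with values in $[R,R]$. This is the definition in \cite[\S3.1]{BCER}.
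\end{proof}

Map $\tilde R$ to $R$ by $u\mapsto0$, and put
\[
\cK=R\otimes_{\tilde R}\Omega^1_{\tilde R}\otimes_{\tilde R}R=\Omega^1_R\oplus R\,du\,R .
\]
Up to shift, this is the cone of $\Omega^1_R\to R\otimes R$. It is therefore a cofibrant bimodule resolution of $R$, in which $du$ represents $1$. Its dual $\cK^\vee=\Hom_{R^e}(\cK,R\otimes R)$ consists of the derivations $\tilde R\to R\otimes R$. By (P1), (P2) and (P4),
\[
\Theta:\cK\longrightarrow\cK^\vee,\qquad da\longmapsto\ldb a,-\rdb
\]
is a morphism of DG bimodules. For $n=2-d$ it represents a morphism
$A\to\RHom_{A^e}(A,A\otimes A)[d]$, which sends $1$ to the class
$\varpi\in\HH^d(A,A\otimes A)$ of $\ldb u,-\rdb$.

We call the double Poisson resolution \emph{non-degenerate} if $A$ is a perfect bimodule and $\Theta$ is a quasi-isomorphism. In that case $A$ is $d$-Calabi-Yau, and $\Theta^{-1}$ is a class $\omega\in\HH_d(A)$.

\begin{proposition}\label{prop:ham}
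In the non-degenerate case, let $f\in R_\natural$ be a cycle representing the image of $\alpha\in\HC_\bullet(A)$. Then the class of $\{f,-\}$ in $\HH^\bullet(A)$ is $\pm\Psi^{-1}(B\alpha)$, where $\Psi=\omega\cap-$.
\end{proposition}

\begin{proof}
The complex $\cK\otimes_{R^e}R$ computes $\HH_\bullet(A)$, and $df$ represents $\pm B\alpha$; compare \cite[\S2.3]{CEEY}. The derivation $\{f,-\}$ is the image of $df$ under
\[
\cK\otimes_{R^e}R\xrightarrow{\ \Theta\otimes1\ }\cK^\vee\otimes_{R^e}R\longrightarrow\Hom_{R^e}(\cK,R)=\mathfrak h .
\]
Both arrows are quasi-isomorphisms. The inverse of the composite is the cap product with $\omega$; see \cite[\S5]{dTV}.
\end{proof}

\subsection{Compactifications}

A DG category $\Gamma$ is \emph{proper Calabi-Yau of dimension $d$} if each $\mathrm H^\bullet\Gamma(x,y)$ is finite-dimensional and $\HC_{-d}(\Gamma)$ has a linear form for which all the pairings
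\[
\mathrm H^i\Gamma(x,y)\times\mathrm H^{d-i}\Gamma(y,x)\to\mathrm H^d\Gamma(x,x)\to\HC_{-d}(\Gamma)\to k
\]
are perfect. Chain maps $\Gamma(x,x)\to k[-d]$ that together kill graded commutators define such a linear form. The property is Morita invariant and passes to full subcategories.

\begin{theorem}[Kontsevich--Soibelman; Amorim--Tu]\label{thm:KS}
A proper Calabi-Yau category of dimension $d\ge1$ is quasi-equivalent to a minimal, strictly unital $A_\infty$ category that is cyclic for a non-degenerate pairing of degree $d$.
\end{theorem}

\begin{proof}
See \cite[Theorem 10.2.2]{KS}, and \cite[\S\S2--3]{AT} for categories and units. In even parity, \cite{AT} requires the linear form to vanish on the higher cyclic classes of the identity morphisms. These classes have positive degree, so here the condition is automatic.
\end{proof}

\begin{definition}\label{def:cpt}
A \emph{Calabi-Yau compactification} of $A$ of dimension $d$ consists of a proper Calabi-Yau category $\Gamma$ of dimension $d$, an object $o$, and a set $\cS$ of perfect $\Gamma$-modules, such that
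\begin{enumerate}
\item[(i)] $o$ split-generates the DG quotient $\perf(\Gamma)/\cS$, and its endomorphism algebra there is quasi-isomorphic to $A$;
\item[(ii)] the $\Gamma$-$A$-bimodule $L=\Hom_{\perf(\Gamma)/\cS}(-,o)$ is perfect.
\end{enumerate}
\end{definition}

We use the following standard facts about quotients \cite{Dr,Ne}. A module is \emph{local} if it is right orthogonal to all shifts of objects of $\cS$. The map from $\Gamma(-,x)$ to $\Hom_{\perf(\Gamma)/\cS}(-,x)$ is characterized by having a local target and a cone in the localizing subcategory generated by $\cS$. If $E$ is a perfect $A$-module, then $E\oplus E[1]$ comes from $\perf(\Gamma)$.

By (i), $\cS\cup\{o\}$ split-generates $\perf(\Gamma)$. So in \S\ref{sec:cobar} and \S\ref{sec:main} we may assume that $\Gamma$ has object set $\cS\sqcup\{o\}$ and has the form given by Theorem \ref{thm:KS}.

\section{Double Poisson structure on the cobar construction}\label{sec:cobar}

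\subsection{The resolution}

Put $W(x,y)=s\Gamma(x,y)$. A \emph{word} is a tensor product of composable elements of $W$, called its letters. Let $b$ be the bar differential on words, and $b_\ast$ its component with values in $W$. We take $b_\ast(sa\otimes sa')=-(-1)^{|a|}s(aa')$.

Let $C$ be the span of the words from $o$ to $o$, including the empty word. These words may pass through objects of $\cS$. Cutting a word as $w=w'w''$ \emph{at the object $o$ only} makes $(C,b)$ a DG coalgebra. Its cobar construction is the free algebra on the symbols $[w]=s^{-1}w$, with differential
\[
\partial_b+\partial_\Delta,\qquad \partial_b[w]=-[bw],\qquad
\partial_\Delta[w]=\sum(-1)^{|w'|}[w'][w''].
\]
It has the form $\tilde R^+$, where $u=[\emptyset]$ and $R^+$ is generated by the non-empty words.

Let $J\subset R^+$ be the ideal generated by $[s1_o]-1$ and by all $[w]$ such that $w$ has length at least two and contains an identity letter. Strict unitality makes $J$ a DG ideal. Put $R=R^+/J$.

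\begin{lemma}\label{lem:res}
$R$ is a cofibrant resolution of $A$, and $R^+$ is a cofibrant resolution of $A\times k$. The projection to $k$ is the augmentation of $R^+$.
\end{lemma}

\begin{proof}
Choose a complement $\bar\Gamma$ to the identities. Then $R$ is free on the non-empty words in $s\bar\Gamma$ from $o$ to $o$. The differential of a generator involves only shorter words, so $R$ is cofibrant.

Let $U$ be the DG category defined in the same way from words with arbitrary endpoints, with cuts allowed at every object. The map $w\mapsto[w]$ is a strictly unital $A_\infty$ functor $\Gamma\to U$. Filter $U$ by the number of letters. The associated graded is the cobar construction of the tensor coalgebra on $s\bar\Gamma$, whose homology is spanned by the identities and $\bar\Gamma$. So $\Gamma\to U$ is a quasi-equivalence.

Drinfeld's quotient $U/\cS$ is obtained by adjoining a loop $h_y$ with $\partial h_y=1_y$ at each $y\in\cS$. The algebra $R$ is the quotient of $(U/\cS)(o,o)$ by the span of the paths that visit $\cS$. To see that this span is acyclic, give a generator $[w]$ of length $\ell$ the weight $2\ell-1$, and give $h_y$ the weight $0$. In the associated graded only $\partial h_y=1_y$ remains. Each visit to $\cS$ then contributes an acyclic tensor factor $k\langle h_y\rangle$. Thus $R\simeq A$.

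Finally, apply this argument to the category $\Gamma^+$ obtained by adjoining a new identity at each object. The argument did not use the cyclic structure, and it now produces $R^+$. Since $\Gamma^+$ is the product of $\Gamma$ and the discrete category on the same objects, $R^+\simeq A\times k$.
\end{proof}

\subsection{The bracket}

Put $n=2-d$. The inverse of the pairing is a family of tensors of degree $n$,
\[
\kappa_{xy}=\sum e\otimes e'\in W(x,y)\otimes W(y,x).
\]
Each is a finite sum, because $\Gamma$ is proper and minimal. In the formulas below, $\pm$ is the Koszul sign of moving $e$, $e'$ and the other letters from the order $e,e',\text{input}$ to the order displayed, and of applying $b_\ast$. Symmetry and cyclicity of the pairing say that
\begin{gather}
\sigma\kappa_{xy}=-(-1)^n\kappa_{yx},\label{eq:sym}\\
\sum\pm\, b_\ast(p\,e\,q)\otimes e'+\sum\pm\, e\otimes b_\ast(q\,e'p)=0\label{eq:cyc}
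\end{gather}
for all words $p,q$. Pairing \eqref{eq:cyc} with two letters gives the usual cyclicity identity.

Define $\beta:C\otimes C\to C\otimes C$ by
\begin{equation}\label{eq:beta}
\beta(v\otimes w)=\sum\pm\, w_1\,e\,v_2\otimes v_1\,e'\,w_2 .
\end{equation}
The sum runs over all cuts $w=w_1w_2$ and $v=v_1v_2$, at \emph{arbitrary} objects $x$ and $y$ respectively, and over the terms of $\kappa_{xy}$. Empty pieces are allowed. Both outputs are non-empty words from $o$ to $o$. We transfer $\beta$ to the generators $[w]$ by conjugating with $s\otimes s$.

\begin{proposition}\label{prop:bracket}
Formula \eqref{eq:beta} makes $R^+$ and $R$ double Poisson resolutions of degree $2-d$. The projection $\tilde R^+\to\tilde R$ preserves the brackets.
\end{proposition}

\begin{proof}
Conjugation by suspensions does not affect (P1), (P3) or compatibility with $b$, so we check these on $C$. Property (P1) follows from \eqref{eq:sym}.

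\emph{The Jacobi identity.} In $(\beta\otimes1)(1\otimes\beta)(v\otimes w\otimes z)$, write $e\otimes e'$ for the tensor inserted first and $f\otimes f'$ for the one inserted second. The second cut lies either to the left or to the right of $e$. So the terms are of two kinds:
\begin{align*}
\mathrm I(v,w,z)&=\sum\pm\, z_1f\,v_2\otimes v_1f'z_2\,e\,w_2\otimes w_1e'z_3,\\
\mathrm{II}(v,w,z)&=\sum\pm\, z_1e\,w_2f\,v_2\otimes v_1f'w_3\otimes w_1e'z_2 .
\end{align*}
Moving the last tensor factor of $\mathrm{II}(w,z,v)$ to the front gives
\[
\sum\pm\, z_1e'v_2\otimes v_1e\,z_2f\,w_2\otimes w_1f'z_3 .
\]
This is $\mathrm I(v,w,z)$ with the two copies of $\kappa$ interchanged and one of them flipped. The interchange contributes $(-1)^n$, and the flip contributes $-(-1)^n$. Hence the six sums in (P3) cancel in pairs.

\emph{Compatibility with $b$.} The terms of $b\beta$ in which $b_\ast$ acts on a block containing neither $e$ nor $e'$ are exactly the terms of $(-1)^n\beta b$. The remaining terms are indexed by decompositions $w=w_1p\,w_2$ and $v=v_1q\,v_2$. For each of these we get
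\[
\sum\pm\, w_1\,b_\ast(p\,e\,q)\,v_2\otimes v_1e'w_2+\sum\pm\, w_1e\,v_2\otimes v_1\,b_\ast(q\,e'p)\,w_2,
\]
which is zero by \eqref{eq:cyc}.

\emph{Compatibility with $\partial_\Delta$.} This identity is multilinear in the letters, including $e$ and $e'$. After extending scalars to a free supercommutative algebra, we may therefore assume that all letters are even. All generators are then odd. By (P1) and (P2), the expressions
\[
\partial_\Delta\beta([v]\otimes[w])\qquad\text{and}\qquad
\beta(\partial_\Delta[v]\otimes[w])-\beta([v]\otimes\partial_\Delta[w])
\]
are both equal, up to the same overall sign, to
\begin{align*}
&\sum[w_0][w_1ev_2]\otimes[v_1e'w_2]+\sum[w_1ev_2][v_3]\otimes[v_1e'w_2]\\
&\quad-\sum[w_1ev_2]\otimes[v_0][v_1e'w_2]-\sum[w_1ev_2]\otimes[v_1e'w_2][w_3].
\end{align*}
In each sum, the piece with index $0$ or $3$ is cut from the beginning or the end of $v$ or $w$ at the object $o$. This proves (P4).

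The outputs of \eqref{eq:beta} are non-empty, so the condition in Definition \ref{def:dpr} holds for $R^+$. If $v$ contains an identity letter, then in every term of \eqref{eq:beta} one output contains that letter together with $e$ or $e'$. That output lies in $J$. Since also $\ldb1,-\rdb=0$, the bracket descends to $\tilde R$.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

So far we have not used condition (ii) of Definition \ref{def:cpt}. It enters in the next proposition.

\begin{proposition}\label{prop:nondeg}
The double Poisson resolution $R$ is non-degenerate.
\end{proposition}

\begin{proof}
The bimodule $A\simeq A\otimes_\Gamma L$ is perfect, because $L$ is.

Regard $R$ as a left or right $A_\infty$ module over $\Gamma$, placed at the object $o$, through $w\mapsto[w]$. As a $\Gamma$-$R$-bimodule it is a model of $L$. For a left $\Gamma$-module $N$, let $F(N)$ be the normalized Hochschild cochain complex of $\Gamma$ with coefficients in $N\otimes R$. It is a left $R$-module through the second factor. We compute $F$ in three cases.

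First, $F(R)$ involves only words from $o$ to $o$. Up to shift, it is $\cK^\vee$.

Second, let $N=\Gamma(-,y)$. Its values are finite-dimensional, so $F(N)=\RHom_\Gamma(N^*,R)$. The tensors $\kappa_{xy}$ identify $N^*$ with $\Gamma(y,-)[d]$. By the Yoneda lemma, $F(N)$ is acyclic for $y\in\cS$. For $y=o$, its homology is a free $\mathrm H_\bullet(R)$-module of rank one. A generator is the image of the cocycle $x\mapsto\kappa_{xo}$ under the module morphism $\Gamma(o,-)\to R$.

Third, by adjunction, $F(N)\simeq\RHom_{\Gamma\otimes R^{\mathrm{op}}}(L,N\otimes R)$. As $L$ is perfect, $F$ preserves direct sums. So $F$ vanishes on the localizing subcategory generated by $\cS$, which contains the cone of $\Gamma(-,o)\to R$. Thus $F(\Gamma(-,o))\to F(R)$ is a quasi-isomorphism.

The two $A_\infty$ module morphisms used here are $w\otimes e\mapsto[we]$ and $e'\otimes w\mapsto[e'w]$. The generator found above is therefore sent to the cochain
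\[
w\longmapsto\sum\pm\,[w_1e]\otimes[e'w_2].
\]
By \eqref{eq:beta} with $v$ empty, this is $\ldb u,-\rdb$, up to an overall sign. Hence $\mathrm H_\bullet(\cK^\vee)$ is free on $\varpi$ as a one-sided module. Likewise $\mathrm H_\bullet(\cK)$ is free on the class of $du$. Since $\Theta$ is a bimodule map sending the latter to $\varpi$, it is a quasi-isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (1) and the Calabi-Yau property follow from Propositions \ref{prop:derived}, \ref{prop:bracket} and \ref{prop:nondeg}.

Let $\bar R^+$ be the augmentation ideal of $R^+$. By \eqref{eq:beta}, $\bar R^+_\natural$ is a DG Lie subalgebra of $R^+_\natural$. By Lemma \ref{lem:res} and the Feigin--Tsygan theorem \cite[Proposition 4.2]{BKR}, its homology is $\HC_\bullet(A)$. This gives the Lie bracket. The projection to $R_\natural/k$ carries it to the bracket on reduced cyclic homology induced by (1).

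Proposition \ref{prop:derived}, applied to $R^+$, gives a Lie morphism
\[
\HC_\bullet(A)\longrightarrow\HH^\bullet(A\times k)\longrightarrow\HH^\bullet(A),\qquad\alpha\longmapsto X_\alpha .
\]
The Lie algebra $\HH^\bullet(A)$ acts on $\HH_\bullet(A)$ and $\HC_\bullet(A)$ by Lie derivatives, and these commute with $B$, $I$ and $S$ \cite{TT}. On $\bar R^+_\natural$, the Lie derivative along an element of $\mathfrak h$ is the action of the underlying derivation. So the action of $X_\alpha$ on $\HC_\bullet(A)$ is $\{\alpha,-\}$. This proves (2).

Since $\tilde R^+\to\tilde R$ preserves brackets, $X_\alpha$ may be computed in $R$. Proposition \ref{prop:ham} now gives (3).
\end{proof}

\section{Existence of compactifications}\label{sec:ex}

\subsection{Localizing and doubling}

\begin{proof}[Proof of Theorem \ref{thm:ex}(4)]
Let $A'$ be the localization of $A$ at a set of perfect modules $E$. Add to $\cS$ a lift of each $E\oplus E[1]$. The new quotient has endomorphism algebra $A'$, and the new bimodule $L\otimes_AA'$ is perfect.
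\end{proof}

For a DG category $\cA$, write $\cA\times\cA$ for the category with the same objects and with morphism complexes $\cA(x,y)\times\cA(x,y)$.

\begin{lemma}\label{lem:double}
Let $\cB$ be a smooth DG category and $\cA$ its localization at a set $\cS_0$ of perfect modules. Suppose that an object $o$ split-generates $\cA$, and put $A=\cA(o,o)$. Let $\Gamma$ be a proper Calabi-Yau category with the same objects. Suppose that the diagonal functor factors as $\cB\to\Gamma\to\cA\times\cA$, and that
$\Gamma\otimes_\cB\cA\to\cA\times\cA$ is a quasi-isomorphism. Then $A$ has a Calabi-Yau compactification of the same dimension as $\Gamma$.
\end{lemma}

\begin{proof}
Let $\cS$ consist of the $\Gamma$-modules induced from $\cS_0$. Inducing $\cB(-,x)\to\cA(-,x)$ gives
$\Gamma(-,x)\to(\cA\times\cA)(-,x)$. The cone of this map lies in the localizing subcategory generated by $\cS$. Its target is local, since it is local over $\cB$. So $\cA\times\cA$ is the localization of $\Gamma$ at $\cS$.

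As $\cB$ is smooth, $\cA(-,o)$ is a perfect $\cB$-$A$-bimodule. The induced $\Gamma$-$A$-bimodule is perfect, and so are its two summands. Hence $\Gamma$ compactifies $A\times A$. Now localize to one factor.
\end{proof}

\subsection{Graded and filtered algebras}

\begin{proof}[Proof of Theorem \ref{thm:ex}(1)]
Write $\RHom_{\Lambda^e}(\Lambda,\Lambda^e)\simeq\Lambda(a)[-d-1]$, and put
\[
\Lambda'=\Lambda[z]/(z^2-t^az),\qquad z\text{ central of degree }a .
\]
We regard a graded algebra as a category with object set $\mathbb Z$, and $(-)^*$ is the graded dual. Let $\cB$ be the localization of $\Lambda$ at the perfect modules $k(i)$. Let $\Gamma$ be the localization of $\Lambda'$ at the modules $\Lambda'\otimes_\Lambda k(i)$. Since $\Lambda'$ is free over $\Lambda$ on the central elements $1$ and $z$, localization commutes with restriction to $\Lambda$, and $\Gamma\simeq\Lambda'\otimes_\Lambda\cB$.

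For a finite-dimensional bimodule $E$, the Calabi-Yau property gives $\RHom_\Lambda(E,\Lambda)\simeq E^*(a)[-d-1]$. The fibre of $\Lambda\to\cB$ is thus the local cohomology
\[
\varinjlim_j\RHom_\Lambda(\Lambda/\Lambda_{\ge j},\Lambda)\simeq\Lambda^*(a)[-d-1].
\]
The coefficient of $z$ is a Frobenius form for $\Lambda'$ over $\Lambda$, so $\Lambda'\otimes_\Lambda\Lambda^*(a)\cong\Lambda'^*$ as bimodules. Consequently the only non-zero cohomology bimodules are
\[
\mathrm H^0\cB=\Lambda,\quad \mathrm H^d\cB=\Lambda^*(a),\qquad
\mathrm H^0\Gamma=\Lambda',\quad \mathrm H^d\Gamma=\Lambda'^* .
\]

\emph{$\cB$ is smooth.} The minimal resolution of $k$ begins with $\Lambda$ and ends with $\Lambda(-a)$. By self-duality, its other terms are generated in degrees strictly between $0$ and $a$. So $a$ consecutive objects generate $\cB$. Between these objects $\mathrm H^d\cB$ vanishes, and they form a finite-dimensional directed algebra. Such an algebra is smooth.

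\emph{$\Gamma$ is Calabi-Yau.} Since $\Lambda'\to\Gamma$ is a localization,
\[
\HH_j(\Gamma)^*=\Ext^j_{\Gamma^e}(\Gamma,\Gamma^*)=\Ext^j_{\Lambda'^e}(\Lambda',\Gamma^*).
\]
The lowest cohomology of $\Gamma^*$ is $\Lambda'$, in degree $-d$. So these groups vanish for $j<-d$, and the identity of $\Lambda'$ defines a linear form on $\HH_{-d}(\Gamma)$. The resulting pairing of $\mathrm H^0\Gamma$ with $\mathrm H^d\Gamma$ is evaluation, which is perfect. The vanishing also gives $\HH_{-d}(\Gamma)=\HC_{-d}(\Gamma)$.

Inverting $t$ kills the modules $k(i)$, so $\cA=\Lambda[t^{-1}]$ is a localization of $\cB$. Its objects are all isomorphic, with endomorphism algebra $\Lambda/(t-1)$. Finally, $\Gamma\otimes_\cB\cA=\Lambda'[t^{-1}]\cong\cA\times\cA$, by $z\mapsto(0,t^a)$. Lemma \ref{lem:double} applies.
\end{proof}

\subsection{Affine varieties}

\begin{proof}[Proof of Theorem \ref{thm:ex}(2)]
Let $Y\supset X$ be the projective scheme. Take for $\Gamma$ the vector bundles on $Y$, with morphism complexes given by the Thom--Whitney model of the \v Cech complexes of a finite affine cover. The model for $\mathcal O_Y$ is graded commutative. So the matrix trace, followed by a chain map representing $\mathrm H^d(Y,\mathcal O_Y)\cong\mathrm H^d(Y,\omega_Y)\to k$, kills commutators. The pairings are perfect by Serre duality.

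Take $o=\mathcal O_Y$, and let $\cS$ be a set of representatives of the perfect complexes supported on $Y\setminus X$. Condition (i) is the Thomason--Trobaugh localization theorem \cite{Ne}. Bimodules are quasi-coherent complexes on $Y\times X$ \cite{To}, and $L$ is the structure sheaf of the graph of the inclusion. The graph is closed and lies in the smooth open subset $X\times X$. Hence $L$ is perfect.
\end{proof}

For example, let $\bar X$ be smooth and projective, with an anticanonical section $\theta$. In the total space of $\omega_{\bar X}^{-1}$, with fibre coordinate $z$, the hypersurface $z(z-\theta)=0$ has trivial dualizing sheaf by adjunction. It contains $\{\theta\neq0\}\subset\bar X$ as an open subset. This justifies the remark after Theorem \ref{thm:ex}.

\subsection{Manifolds}

\begin{proof}[Proof of Theorem \ref{thm:ex}(3)]
Let $\mathcal E$ be the sheaf of germs of Sullivan's piecewise polynomial forms on $M$, with coefficients in $k$ and with subdivision allowed. It is a soft resolution of the constant sheaf by commutative DG algebras, and compactly supported forms can be integrated. The objects of our categories are the open stars $U,V,\dots$ of the simplices. Write $j:U\to M$ for the inclusion, and $k_V$ for the constant sheaf on $V$ extended by zero. Put
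\[
\cB(U,V)=\{\xi\in\mathcal E(U):\operatorname{supp}\xi\subset V\},\qquad
\cN(U,V)=\{\xi\in\mathcal E(U):\overline{\operatorname{supp}\xi}\subset V\},
\]
where the support is taken in $U$ and its closure in $M$. The wedge product, extended by zero, makes $\cB$ a DG category and $\cN$ a two-sided ideal. By softness,
\[
\cB(U,V)\simeq\mathrm R\Gamma(U,k_V),\qquad
\cN(U,V)\simeq\mathrm R\Gamma(M,\mathrm Rj_*k\otimes k_V)=\mathrm R\Gamma_c(V,\mathrm Rj_*k).
\]
The first complex has cohomology $k$ if $U\subset V$, and is acyclic otherwise. So $\cB$ is quasi-equivalent to the incidence category of the finite poset of stars, and is smooth. Left $\cB$-modules are complexes of sheaves whose cohomology is constant on open simplices, with $\cB(-,V)$ corresponding to $k_V$.

The forms in $\cN(U,U)$ have compact support. The Verdier dual of $\mathrm Rj_*k$ is $k_U[d]$. Therefore
\begin{equation}\label{eq:verdier}
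\cN(U,V)\times\cB(V,U)\longrightarrow k,\qquad(\xi,\xi')\longmapsto\int\xi\wedge\xi'
\end{equation}
is perfect on cohomology. Define
\[
\Gamma=\{(\xi_1,\xi_2)\in\cB\times\cB:\xi_1-\xi_2\in\cN\},\qquad
\operatorname{tr}(\xi_1,\xi_2)=\int(\xi_1-\xi_2).
\]
The trace kills commutators, since $\mathcal E$ is commutative. As a complex, $\Gamma$ is the sum of the diagonal copy of $\cB$ and $\cN\times0$. The diagonal is isotropic, and it pairs with $\cN\times0$ by \eqref{eq:verdier}. So $\Gamma$ is proper Calabi-Yau of dimension $d$.

Let $\cA$ be the localization of $\cB$ that inverts all inclusions of stars. The nerve of the poset is $M$. By \cite{DK}, the objects of $\cA$ are all isomorphic, with endomorphism algebra $\mathrm C_\bullet(\Omega M;k)$. The $\cA$-modules are the locally constant complexes.

The cokernel of $\Gamma\to\cB\times\cB$ is $\cB/\cN$. To apply Lemma \ref{lem:double}, it remains to show that $(\cB/\cN)\otimes_\cB F$ is acyclic for every locally constant complex $F$. For any $\cB$-module $F$, the map $\cN(U,-)\otimes_\cB F\to\cB(U,-)\otimes_\cB F$ is the natural map
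\[
\mathrm R\Gamma(M,\mathrm Rj_*k\otimes F)\longrightarrow\mathrm R\Gamma(M,\mathrm Rj_*j^*F).
\]
Indeed, this is true for the sheaves $k_V$, and all four functors preserve direct sums. If $F$ is locally constant, then $\mathrm Rj_*k\otimes F\to\mathrm Rj_*j^*F$ is an isomorphism. To check this at a point, take $F$ constant nearby; both stalks are then the cohomology of a finite polyhedron with coefficients in $F$. This completes the proof.
\end{proof}

\section{Example: affine curves}\label{sec:curve}

We prove Theorem \ref{thm:curve}. If $g\le1$, then $X$ is open in a smooth or cuspidal plane cubic, and Theorems \ref{thm:main} and \ref{thm:ex}(2) apply. The converse follows from a stronger statement.

\begin{proposition}
If $g\ge2$, then every double Poisson resolution of degree $1$ of $A=k[X]$ has $\varpi=0$.
\end{proposition}

\begin{proof}
Let $\pi:R\to A$ be the resolution. Put
\[
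\rho=\ldb u,u\rdb\in(R\otimes R)_{-1},\qquad\delta=\ldb u,-\rdb:R\to R\otimes R .
\]
The map $\delta$ is a derivation of degree $0$. Setting $u=0$ in (P4) gives
\begin{equation}\label{eq:delta}
\partial\rho=0,\qquad\partial\delta a=\pm\delta\partial a\pm\rho\,a\pm a\,\rho ,
\end{equation}
with the outer bimodule structure. The signs depend only on $|a|$ and will play no role.

Let $Z\subset R$ be the smallest subspace with $\rho\in Z\otimes Z$. It is a finite-dimensional subcomplex. By (P1), the map $h\mapsto(h\otimes1)\rho$ is a bijection $Z^*\to Z$. It commutes with the differentials up to sign.

\emph{Step 1: local finiteness.} Let $\varphi:R\to k$ be a linear form of degree $0$ that vanishes on $Z$, and put $T=(\varphi\otimes1)\delta$. We claim that $T$ is locally finite. Applying (P3) to $u\otimes u\otimes a$ gives
\[
(\delta\otimes1)\delta a\pm(1\otimes\delta)\delta a\in R\otimes Z\otimes R .
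\]
Write $\delta a=\sum p_i\otimes q_i$, with the $p_i$ homogeneous and linearly independent, and let $Q$ be the span of the $q_i$. The relation shows that $\delta q_i\in R\otimes Q+Z\otimes R$. So $Tq_i\in Q$, and $ka+Q$ is $T$-stable.

\emph{Step 2: a Cauchy kernel.} By \eqref{eq:delta}, the map $(\pi\otimes\pi)\delta$ kills the boundaries of degree $0$. Restricting it to cycles gives a derivation $\bar\delta:A\to A\otimes A$, which represents $\varpi$. The ideal of the diagonal in $X\times X$ is invertible, so
\[
\bar\delta a=(a\otimes1-1\otimes a)K
\]
for a rational function $K$ with at most a simple pole along the diagonal. Composing $\bar\delta$ with multiplication gives a vector field $v$ on $X$. It vanishes exactly when $K$ is regular, that is, when $\varpi=0$.

Let $t$ be a local parameter at a point at infinity. If $a\in A$ has a pole there, then $a\otimes1-1\otimes a$ is invertible in $A(\!(t)\!)$. So we may expand $K$ in its second variable as an element of $A(\!(t)\!)$. For $f\in A^*$, applied to the coefficients, we obtain
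\begin{equation}\label{eq:toeplitz}
(f\otimes1)\bar\delta a=-f(K)\,a+f(aK)\quad\text{in }k(\!(t)\!).
\end{equation}
The pole order of $f(aK)$ is bounded independently of $a$.

Let $\eta$ be a regular differential on the completion of $X$. For $p\in X$, the form $K(p,-)\eta$ has residue $-\eta(v)(p)$ at $p$, and no other poles on $X$. The residue theorem gives $\sum\res(K\eta)=\eta(v)$, where the sum is over the points at infinity. Hence
\begin{equation}\label{eq:res}
\sum\res\big(f(K)\,\eta\big)=f\big(\eta(v)\big).
\end{equation}

\emph{Step 3: symbols have no poles.} Let $f\in A^*$ and $h\in(R_{-1})^*$, and suppose that $\varphi=f\pi+h\partial$ vanishes on $Z$. Put $r=(h\otimes1)\rho\in Z_0$. For a cycle $a\in R_0$, equations \eqref{eq:delta} and \eqref{eq:toeplitz} give, at each point at infinity,
\begin{equation}\label{eq:symbol}
\pi(Ta)=\hat\varphi\cdot\pi(a)+(\text{error}),\qquad\hat\varphi=-f(K)\pm\pi(r).
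\end{equation}
The error is $f(\pi(a)K)$ plus an element of $\pi(Z)$. So its pole order is bounded independently of $a$. We claim that $\hat\varphi$ has no pole.

By Step 1, $Z$ lies in a finite-dimensional $T$-stable subspace $Z'$. Since $\varphi\partial=0$ and $\varphi(Z)=0$, equation \eqref{eq:delta} gives $\partial Ta\pm T\partial a\in Z$. Therefore
\[
E=\{a\in R_0:\partial a\in Z'\}
\]
is $T$-stable. The cycles have finite codimension in $E$. So \eqref{eq:symbol} holds on all of $E$, with a larger uniform bound $c\geq0$ on the pole order of the error.

Suppose that $\hat\varphi$ has a pole at some point. Choose a cycle $a$ such that $\pi(a)$ has a pole of order greater than $c$ there. Then the pole orders of $\pi(T^ma)$ increase strictly with $m$. This contradicts Step 1, and the claim follows.

\emph{Step 4: conclusion.} Let $r\in Z_0$ be a cycle. Then $r=(h\otimes1)\rho$ for some $h$ such that $h\partial$ vanishes on $Z$. Step 3, with $f=0$, shows that $\pi(r)$ has no poles at infinity. So $\pi(r)$ is constant.

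Now let $f\in A^*$ satisfy $f(1)=0$. By the previous paragraph, $f\pi$ kills the cycles in $Z_0$. So there is an $h$ for which $\varphi=f\pi+h\partial$ vanishes on $Z$. By Step 3 and \eqref{eq:res}, every regular differential $\eta$ satisfies
\[
0=\sum\res(\hat\varphi\,\eta)=-f\big(\eta(v)\big).
\]
Here the term $\pi(r)\eta$ contributes nothing, by the residue theorem. As $f$ was arbitrary with $f(1)=0$, the function $\eta(v)$ is constant for every $\eta$. If $v\ne0$, then $\eta\mapsto\eta(v)$ is injective, and so $g\le1$. Hence $v=0$ and $\varpi=0$.
\end{proof}

\end{document}
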